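\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}
\usepackage{a4wide}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}

\newcommand{\ex}{\operatorname{ex}}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Improper 4-coloring of graphs on surfaces]{Improper 4-coloring of graphs on surfaces:\\ the optimal constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\sloppy

\begin{abstract}
A $(d_1,\ldots,d_k)$-coloring of a graph is a coloring of its vertices with $k$ colors in which the $i$-th color class induces a subgraph of maximum degree at most $d_i$.
Choi and Esperet proved that graphs of Euler genus $g>0$ are $(0,0,0,9g-4)$-colorable and $(2,2,9g-4)$-colorable.
We determine the best possible bound in the first statement up to an additive constant: every graph of Euler genus $g$ is $(0,0,0,\frac34g+O(1))$-colorable, and there are graphs of Euler genus at most $g$ with no $(0,0,0,d)$-coloring for any $d<6\lfloor g/8\rfloor$.
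We also show that $9g-4$ can be replaced by $2g$ in both statements, for every $g>0$.
\end{abstract}

\maketitle

\section{Introduction}

Given nonnegative integers $d_1,\ldots,d_k$, a \emph{$(d_1,\ldots,d_k)$-coloring} of a graph gives each vertex one of the colors $1,\ldots,k$, so that the vertices of color $i$ induce a subgraph of maximum degree at most $d_i$.
The number $d_i$ is the \emph{defect} of color $i$, and such colorings are called \emph{improper} or \emph{defective}.

Planar graphs are $(0,0,0,0)$-colorable by the Four Color Theorem~\cite{AH,AHK}, and $(2,2,2)$-colorable by a theorem of Cowen, Cowen, and Woodall~\cite{CCW}.
On a surface of Euler genus $g$, three colors still suffice if the defects may grow with $g$.
Archdeacon~\cite{Arc} proved this with defects linear in $g$.
Cowen, Goddard, and Jesurum~\cite{CGJ} reduced them to $O(\sqrt g)$, and Woodall~\cite{Woo} sharpened their bound.

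Choi and Esperet~\cite{CE} showed that the effect of the genus can be confined to a single color: graphs of Euler genus $g>0$ are both $(0,0,0,9g-4)$-colorable and $(2,2,9g-4)$-colorable.
They also showed that the last defect has to be linear in $g$ in both cases.
Let $\delta(g)$ be the least $d$ such that every graph of Euler genus at most $g$ is $(0,0,0,d)$-colorable.
Their results give $\lfloor g/4\rfloor\le\delta(g)\le 9g-4$.
To our knowledge, the only later improvements concern two particular surfaces: Kola\v ckovsk\'a, Macekov\'a, Sot\'ak, and \v Svecov\'a~\cite{KMSS} proved that projective-planar graphs are $(0,0,0,2)$-colorable and that toroidal graphs are $(0,0,0,4)$-colorable.

In this paper, we determine $\delta(g)$ up to an additive constant.
We prove in Theorems~\ref{thm:main} and~\ref{thm:lower} that there is an absolute constant $c_0$ such that, for all $g$,
\[
6\lfloor g/8\rfloor\;\le\;\delta(g)\;\le\;\tfrac34\,g+c_0 .
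\]
Thus $\delta(g)=\frac34g+O(1)$.
Our constant $c_0$ is very large, so we also give a bound that is effective on every surface: graphs of Euler genus $g>0$ are $(0,0,0,2g)$-colorable and $(2,2,2g)$-colorable (Theorem~\ref{thm:2g}).
This improves both bounds of Choi and Esperet for every $g$, and contains the two results of~\cite{KMSS} quoted above.

The bound $2g$ follows the plan of~\cite{CE}, where it is related to a technique of Kawarabayashi and Thomassen~\cite{KT}: find a connected subgraph of small maximum degree whose contraction leaves a planar graph, and give all its vertices the last color.
We show in Section~\ref{sec:2g} that $2g$ is the exact limit of this plan.

To go further, we single out a bounded number of vertices, called hubs, and consider four colorings.
In the first one, all hubs have color 4.
Each of the next three is obtained by moving the currently worst hub to color 1, 2, and 3 in turn, and coloring the rest of the graph anew.
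We prove in Section~\ref{sec:hubs} that this can be done so that the four worst degrees add up to at most $3g+O(1)$, where $3g$ is the term appearing in Euler's bound on the number of edges.
One of the four colorings is therefore good for all hubs.
In Sections~\ref{sec:plane} and~\ref{sec:main} we repair the degrees of the other vertices without harming the hubs.
This last step uses the tree--cotree decomposition~\cite{Epp} of a breadth-first search tree, a standard way of cutting a surface along shortest paths (see for instance~\cite{EW,DJMMUW}).

\section{Preliminaries}

\subsection{Graphs on surfaces}

Graphs are finite and simple, while \emph{multigraphs} may have loops and parallel edges.
A vertex is never counted as its own neighbor, and neighbors are counted without multiplicity.
We write $N[X]$ for the set of vertices that belong to $X$ or have a neighbor in $X$, and $U+z$ for $U\cup\{z\}$.
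For a connected subgraph $H$ of $G$, the graph $G/H$ is obtained by contracting $H$ to one vertex.
A \emph{geodesic} is a shortest path between its two ends.
For every vertex $v$, a geodesic contains at most three vertices of $N[\{v\}]$.

We follow~\cite{MT} for embeddings, but we do not assume that they are cellular.
Each face $f$ of an embedded multigraph is the interior of a compact surface with boundary, whose Euler characteristic we denote by $\chi(f)$.
We have $\chi(f)\le1$, with equality exactly when $f$ is an open disc.
The \emph{degree} $d(f)$ is the total length of the boundary walks of $f$, and a \emph{$k$-disc} is a face of degree $k$ that is an open disc.
The embedding is \emph{cellular} if all faces are open discs, and it is a \emph{triangulation} if all faces are $3$-discs.
Every graph embedded in a surface is a subgraph of a simple triangulation of that surface.

In a surface of Euler genus $g$, Euler's formula reads $|V|-|E|+\sum_f\chi(f)=2-g$.
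Define the \emph{excess} of a face as $\ex(f)=d(f)-3\chi(f)$. Then
\begin{equation}\label{eq:excess}
\sum_f\ex(f)=3|V|-|E|+3g-6 .
\end{equation}
If the multigraph has an edge, every face has positive degree.
In that case the excess is negative only for $1$-discs and $2$-discs, and it is zero only for $3$-discs.

Let $T$ be a spanning tree of a cellularly embedded graph $G$.
Let $T^*$ be the spanning subgraph of the dual of $G$ formed by the duals of the edges outside $T$; we identify these edges with their duals.
The multigraph $T^*$ is connected, and Euler's formula gives $|E(T^*)|-|V(T^*)|+1=g$.
For $J\subseteq E(G)\setminus E(T)$, the faces of $T+J$ correspond to the components of $T^*-J$, and a face is an open disc whenever its component is a tree.
Note also that deleting a vertex of degree 1 keeps an embedding cellular.

\subsection{A coloring lemma}

A coloring with colors $1,2,3,4$ is \emph{admissible} if each of the colors $1,2,3$ forms an independent set.
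The \emph{load} of a vertex is its number of neighbors of its own color.
So a $(0,0,0,d)$-coloring is an admissible coloring with all loads at most $d$.
We say that a set of vertices is colored \emph{cleanly} if none of its vertices has the color of one of its neighbors.

\begin{lem}\label{lem:three}
Let $G$ be a plane multigraph, and let $B$ be a set of at most three vertices incident with a common face.
Every map $B\to\{1,2,3,4\}$ extends to $V(G)$ so that $V(G)\setminus B$ is colored cleanly.
\end{lem}

\begin{proof}
Join the vertices of $B$ pairwise inside the common face, contract those new edges whose ends have the same color, and delete all loops.
The Four Color Theorem gives a proper 4-coloring of the result.
The vertices arising from $B$ are pairwise adjacent, so we can permute the colors to match the given map.
\end{proof}

\section{A bound for every genus}\label{sec:2g}

The next statement replaces the contraction theorem of~\cite{CE}.
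It only controls the degrees inside $H$, which is all that is needed for coloring.

\begin{thm}\label{thm:contract}
Every connected graph $G$ of Euler genus $g$ has a connected induced subgraph $H$ of maximum degree at most $2g$ such that $G/H$ is planar.
\end{thm}

\begin{proof}
If $g=0$, take a single vertex.
Otherwise, embed $G$ cellularly in a surface of Euler genus $g$ (see~\cite[Section 3.4]{MT}).
Let $H$ be a cellularly embedded subgraph of $G$ with as few vertices as possible.
Then $H$ is connected, and we may take it induced, since adding edges keeps it cellular.
Each face of $H$ is a disc, so $G/H$ is a union of planar graphs that share a single vertex.
Hence $G/H$ is planar.

Let $v\in V(H)$, and let $T$ be a spanning tree of $H$ containing all edges of $H$ at $v$.
Define $T^*$ with respect to $H$, and let $J$ consist of the $g$ edges of $T^*$ outside some spanning tree of $T^*$.
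Then $F=T+J$ is cellularly embedded, so it has no vertex of degree 1, by the choice of $H$.
Therefore
\[
d_H(v)-2\le \sum_{u\in V(F)}\bigl(d_F(u)-2\bigr)=2|E(F)|-2|V(F)|=2g-2. \qedhere
\]
\end{proof}

We now deduce the colorings in the same way as in~\cite{CE}.

\begin{thm}\label{thm:2g}
For each $g>0$, every graph of Euler genus at most $g$ is $(0,0,0,2g)$-colorable and $(2,2,2g)$-colorable.
\end{thm}

\begin{proof}
We may assume that the graph $G$ is connected.
Let $H$ be given by Theorem~\ref{thm:contract}, and let $h$ be the corresponding vertex of the planar graph $G/H$.
This graph has a proper 4-coloring.
By~\cite{CCW}, a planar graph with a specified vertex also has a $(2,2,2)$-coloring in which that vertex has no neighbor of its own color; we apply this to $h$.
In either coloring we may assume that $h$ has the last color, and we give this color to all vertices of $H$.
\end{proof}

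\subsection{Tightness example}

Theorem~\ref{thm:contract} is sharp for every $g\ge1$.
Let $G$ consist of $g$ copies of $K_6$ sharing one vertex $v$.
Since $K_6$ is projective-planar and Euler genus is additive over blocks, $G$ has Euler genus $g$.
If $G/H$ is planar, then $H$ contains at least three vertices of each copy, as otherwise $G/H$ contains $K_5$.
For $g=1$ this gives a triangle in $H$.
For $g\ge2$, the connected graph $H$ must contain $v$, and $d_H(v)\ge 2g$.

\section{Coloring around a few vertices}\label{sec:hubs}

This section contains the main step of the proof.
Here we bound the loads on a given set of vertices and ignore all other loads.

\begin{thm}\label{thm:hubs}
Let $G$ be a graph embedded in a surface of Euler genus $g$, and let $X\subseteq V(G)$.
Then $G$ has an admissible coloring in which every vertex outside $N[X]$ has color $4$ and every vertex of $X$ has load at most $\frac34g+\frac94|X|$.
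\end{thm}

If $|X|\le3$, we can give the vertices of $X$ distinct colors from $\{1,2,3\}$ and give color 4 to all other vertices.
So we assume that $|X|\ge4$.
We fix the surface and the set $X$, whose elements are called \emph{hubs}.
Until the final proof of this section, $G$ denotes a multigraph embedded in the surface, with $X\subseteq V(G)$.

\subsection{Systems of colorings}

A \emph{pattern} is a sequence of at most three distinct hubs, possibly empty.
Let $X\subseteq U\subseteq V(G)$.
A \emph{system} on $U$ consists of a map $\varphi_S\colon U\to\{1,2,3,4\}$ for each pattern $S$, such that $\varphi_S$ gives color $j$ to the $j$-th term of $S$ and color 4 to all hubs outside $S$.
An \emph{extension} of this system to $U'\supseteq U$ is a system on $U'$ that agrees with it on $U$, and in which, under each pattern, no vertex of $U'\setminus U$ colored $1$, $2$ or $3$ has a neighbor in $U'$ of its own color.
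The edges inside $U$ play no role in this definition.

Given a sequence $(x_1,x_2,x_3,x_4)$ of distinct hubs, a vertex $z$ \emph{pays} one unit for each $i\in\{1,2,3,4\}$ such that $z$ is adjacent to $x_i$ and has color 4 under the pattern $(x_1,\ldots,x_{i-1})$.
The \emph{cost} of an extension from $U$ to $U'$ is the maximum, over all such sequences, of the total amount paid by $U'\setminus U$.
Two successive extensions together cost at most the sum of their costs.

Note that $x_i$ has color 4 under $(x_1,\ldots,x_{i-1})$, so a vertex that is always colored cleanly pays nothing.
A vertex is \emph{frozen} if it has color 4 under every pattern.
No hub is frozen, and a frozen vertex pays at most its number of hub neighbors.

\begin{lem}\label{lem:greedy}
Consider a system on $U$ and a vertex $z\notin U$ with $n$ neighbors in $U$ that are not frozen.
Then the system has an extension to $U+z$ of cost at most $\max\{0,n-3\}$.
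\end{lem}

\begin{proof}
Under each pattern, give $z$ a color of $\{1,2,3\}$ that is missing from its neighbors in $U$ if there is one, and color 4 otherwise.
Fix $(x_1,\ldots,x_4)$, and let $i$ be the least index for which $z$ pays, if any.
Under the pattern $(x_1,\ldots,x_{i-1})$, the vertex $z$ has three neighbors colored $1,2,3$.
Under the same pattern, each index $j\ge i$ for which $z$ pays gives a further neighbor $x_j$, colored 4.
None of these neighbors is frozen, so $z$ pays at most $n-3$.
\end{proof}

For $X\subseteq U\subseteq V(G)$, let
\[
\mu(U)=3|U|-|E(G[U])|+3g-6 .
\]
By~\eqref{eq:excess}, this is the total excess of the faces of $G[U]$.
If $z\notin U$ is incident with $b$ edges of $G[U+z]$, then $\mu(U+z)=\mu(U)-(b-3)$.
So when $b\ge3$, the cost in Lemma~\ref{lem:greedy} is covered by the decrease of $\mu$.
The difficulty in the next lemma is that there may be no vertex with $b\ge3$.

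Call a pair $(G,W)$ with $X\subseteq W\subseteq V(G)$ \emph{good} if
\begin{enumerate}[(a)]
\item no edge has both ends in $X$, and every hub has a neighbor in $W$;
\item every vertex outside $W$ is adjacent to a hub;
\item no face of $G[W]$ is a $1$-disc or a $2$-disc.
\end{enumerate}

\begin{lem}\label{lem:cost}
If $(G,W)$ is good, then every system on $W$ has an extension to $V(G)$ of cost at most $\mu(W)$.
\end{lem}

\begin{proof}
Suppose not.
Choose a good pair $(G,W)$ and a system on $W$ with no such extension, with $|V(G)\setminus W|$ minimum.
By (c) we have $\mu(W)\ge0$, so $W\ne V(G)$.

\begin{claim}\label{cl:disc}
Let $G^+$ be obtained from $G$ by drawing any number of additional edges, and let $W\subseteq U\subseteq V(G)$.
If a face of $G^+[U]$ is a $k$-disc with $k\le3$, then it contains no vertex.
\end{claim}

\begin{proof}
Otherwise, delete from $G$ the vertices in this face.
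The pair remains good and $\mu(W)$ is unchanged, so by minimality the system extends to the remaining vertices at cost at most $\mu(W)$.
Cut the disc out of the surface along its boundary walk, and apply Lemma~\ref{lem:three} to it once for each pattern.
The deleted vertices are colored cleanly and pay nothing, a contradiction.
\end{proof}

We next reduce to the case where $G$ is a triangulation.
A $1$-disc or $2$-disc of $G$ is not a face of $G[W]$, so it is bounded by a loop or by two parallel edges outside $G[W]$.
Deleting the loop or one of the two edges changes neither $G[W]$ nor any set of neighbors, so we may assume that $G$ has no such face.
Now suppose that some face has positive excess.
By (a), its boundary contains a vertex $v\notin X$.
If the face is a disc, draw an edge from $v$ that cuts off a $3$-disc, and otherwise draw an edge from $v$ that does not separate the face.
No $1$-disc or $2$-disc appears and the total excess drops by one, so repeating this leads to a triangulation.

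Conditions (a) and (b) still hold.
So does (c), because a $1$-disc or $2$-disc of the new $G[W]$ would have to contain a vertex, contrary to Claim~\ref{cl:disc}.
Moreover $\mu(W)$ has not increased, and an extension in the new multigraph is an extension of no greater cost in the old one.
Hence we still have a minimum counterexample, and we assume from now on that $G$ is a triangulation.

Let $W\subseteq U\subseteq V(G)$.
By Claim~\ref{cl:disc}, every face of $G[U]$ either is a face of $G$, or contains a vertex and has positive excess.
In particular $(G,U)$ is good, and minimality gives:
\begin{equation}\label{eq:ind}
\text{if $U\ne W$, every system on $U$ extends to $V(G)$ at cost at most $\mu(U)$.}
\end{equation}

\begin{claim}\label{cl:two}
Every vertex $z\notin W$ is incident with at most two edges of $G[W+z]$.
\end{claim}

\begin{proof}
If there are $b\ge3$ such edges, then Lemma~\ref{lem:greedy} and~\eqref{eq:ind} give an extension of cost at most $(b-3)+\mu(W+z)=\mu(W)$.
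\end{proof}

The vertices of $U\setminus W$ are called \emph{new}.
An \emph{angle} of $G[U]$ at a vertex is the space between two consecutive edge-ends of $G[U]$ around it.
The angle is \emph{open} if it contains an edge of $G$; such an edge leads to a vertex outside $U$.
An angle that is not open belongs to a face of $G[U]$ that is also a face of $G$.

\begin{claim}\label{cl:open}
If $U\ne W$ and $\mu(U)\ge\mu(W)$, then some new vertex has an open angle in $G[U]$.
\end{claim}

\begin{proof}
Suppose not, and let $f$ be any face of $G[W]$ that contains a new vertex.
Then $\ex(f)>0$.
Every face of $G[U]$ inside $f$ is incident with a new vertex, so it is a face of $G$ and has excess 0.
The faces of $G[W]$ containing no new vertex are faces of $G[U]$.
It follows that $\mu(U)<\mu(W)$.
\end{proof}

We say that $U$ is \emph{tidy} if no new vertex is incident with a loop or with two parallel edges of $G[U]$.
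The next claim improves on~\eqref{eq:ind} when a new vertex is frozen.

\begin{claim}\label{cl:freeze}
Let $U$ be tidy, and let $w$ be a new vertex with at least two neighbors in $U$, exactly one of which is a hub.
Suppose that $w$ has at least $r$ open angles in $G[U]$, where either $r=1$, or $r=2$ and no neighbor of $w$ has degree $1$ in $G[U]$.
Then every system on $U$ in which $w$ is frozen extends to $V(G)$ at cost at most $\mu(U)-r$.
\end{claim}

\begin{proof}
Delete the edges between $w$ and $V(G)\setminus U$; they impose no constraint, since $w$ is frozen.
In each of $r$ formerly open angles, bounded by edges $wu$ and $wu'$ say, draw an edge $uu'$ alongside the path $uwu'$, cutting off a $3$-disc.
The vertices $u$ and $u'$ are distinct and are not both hubs, so (a) and (b) hold for the resulting multigraph and the set $U$.

Each added edge lowers by one the excess of the face of $G[U]$ in which it is drawn, and this excess was positive.
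So (c) can fail only if two edges are drawn in the same $4$-disc.
The boundary walk of this disc would have the form $w,u,w,u'$.
As $U$ is tidy, $u$ would then have degree 1 in $G[U]$, which is excluded.
Hence the resulting pair is good.
Since $\mu(U)$ has decreased by $r$, the claim follows by minimality.
\end{proof}

We will now increase $\mu$ by one unit in order to enter a face of $G[W]$, advance for free as far as possible, and then recover this unit.
A \emph{front} is a tuple $(U,p,q,z)$, where $U\supsetneq W$ is tidy and $pqz$ is a face of $G$ with distinct vertices $p,q\in U\setminus X$ and with $z\notin U$, such that
\begin{enumerate}[(F1)]
\item $\mu(U)=\mu(W)+1$, and our system on $W$ has an extension to $U$ of cost 0;
\item every new vertex has exactly one hub neighbor;
\item every open angle of $G[U]$ at a new vertex is an angle at $p$ or $q$ that contains the face $pqz$.
\end{enumerate}

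Let us check that a front exists.
By (a) and (b), some hub $a$ has neighbors both in $W\setminus X$ and outside $W$.
So $G$ has a face $apq$ with $p\notin W$ and $q\in W\setminus X$.
Let $U=W+p$.
By Claim~\ref{cl:two}, the edges $pa$ and $pq$ of this face are the only edges of $G[U]$ at $p$.
Thus $U$ is tidy and satisfies (F2), and it satisfies (F1) by Lemma~\ref{lem:greedy}.
One of the two angles at $p$ is the face $apq$, so the other is open by Claim~\ref{cl:open}.
The face on the other side of $pq$ is therefore a face $pqz$ with $z\notin U$, and (F3) holds.

Choose a front $(U,p,q,z)$ with $|U|$ maximum, and extend our system to $U$ at cost 0.
Let $U'=U+z$, and let $b$ be the number of edges of $G[U']$ incident with $z$. Then
\[
\mu(U')=\mu(W)+4-b .
\]
The vertex $z$ has at least three neighbors in $U$, namely $p$, $q$ and a hub.
If $U'$ is not tidy, then $z$ has at most $b-1$ neighbors in $U$.
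In that case Lemma~\ref{lem:greedy} and~\eqref{eq:ind} give an extension of cost at most $(b-4)+\mu(U')=\mu(W)$, a contradiction.
So $U'$ is tidy.

Let $pzu$ and $qzv$ be the faces of $G$ on the other sides of the edges $pz$ and $qz$ of the face $pqz$.
By (F3), the open angles of $G[U']$ have the following properties.
\begin{itemize}
\item The angle at $z$ containing $pzu$ is open if and only if $u\notin U'$.
\item If $p$ is new, then it has an open angle if and only if $u\notin U'$, and in that case its only open angle contains $pzu$.
\item The same two statements hold for $q$ and $v$, and no vertex of $U\setminus W$ other than $p$ and $q$ has an open angle.
\end{itemize}
By (b) and Claim~\ref{cl:two}, the vertex $z$ has one or two hub neighbors.

\smallskip
\emph{Case 1: $z$ has one hub neighbor.}
Freezing $z$ costs at most 1.
If $b\ge5$, then~\eqref{eq:ind} completes an extension of total cost at most $1+\mu(U')\le\mu(W)$, a contradiction.
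So $b\le4$.
By Claim~\ref{cl:open} and the properties above, $z$ has an open angle.
If $b=4$, we freeze $z$ and apply Claim~\ref{cl:freeze} with $r=1$, for a total cost of at most $1+\mu(U')-1=\mu(W)$.

So $b=3$.
Suppose that $z$ has two open angles.
Its three neighbors have degree at least 2 in $G[U']$, because $p$ and $q$ are adjacent and every hub has a neighbor in $W$.
We freeze $z$ and apply Claim~\ref{cl:freeze} with $r=2$, for a total cost of at most $1+\mu(U')-2=\mu(W)$.

So $z$ has exactly one open angle, and by symmetry $u\in U'$ and $v\notin U'$.
Lemma~\ref{lem:greedy} extends the system to $U'$ at cost 0, and $\mu(U')=\mu(W)+1$.
Then $(U',z,q,v)$ is a front, contrary to the choice of $U$.

\smallskip
\emph{Case 2: $z$ has two hub neighbors.}
By Claim~\ref{cl:two}, $z$ has no other neighbor in $W$.
So $p$ and $q$ are new, and by (F3) they are the only new neighbors of $z$ in $U$.
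Thus $b=4$ and $\mu(U')=\mu(W)$.

Suppose that $v\notin U'$, so that $q$ has an open angle in $G[U']$.
Recolor $q$ with color 4 under every pattern.
By (F2), the extension to $U$ now costs at most 1.
The vertex $z$ has at most three neighbors in $U$ that are not frozen, so Lemma~\ref{lem:greedy} colors it at no cost.
Claim~\ref{cl:freeze} with $w=q$ and $r=1$ then gives a total cost of at most $1+\mu(U')-1=\mu(W)$.
The case $u\notin U'$ is symmetric.

So $u,v\in U'$.
The edges $zv,zq,zp,zu$ are consecutive around $z$, so $u$ and $v$ are the two hub neighbors of $z$.
By (F2), $u$ is the only hub adjacent to $p$, and $v$ is the only hub adjacent to $q$.
Recolor $p$ with color 4 under the patterns containing $u$, and recolor $q$ with color 4 under the patterns containing $v$.
This costs nothing, since a vertex pays under a pattern only for a hub outside that pattern.
Now, under every pattern, one of $p,u$ and one of $q,v$ has color 4.
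So $z$ can always be given a color from $\{1,2,3\}$, and it pays nothing.
By~\eqref{eq:ind}, the total cost is at most $\mu(U')=\mu(W)$.
This final contradiction proves the lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:hubs}}

Delete from $G$ the vertices outside $N[X]$ and the edges between hubs, and attach a pendant vertex to each hub.
Let $W$ consist of the hubs and the pendant vertices just added.
We obtain a good pair with $\mu(W)=3g+5|X|-6$.
Take any system on $W$ and extend it by Lemma~\ref{lem:cost}.
Each map $\varphi_S$ yields an admissible coloring of the original graph, once the deleted vertices are given color 4.

Let $\ell_S(x)$ be the number of neighbors of $x$ in $V(G)\setminus X$ that have color 4 under $S$.
For $i=1,2,3,4$ in turn, choose a hub $x_i\notin\{x_1,\ldots,x_{i-1}\}$ that maximizes $\ell_{(x_1,\ldots,x_{i-1})}$.
The four maxima add up to at most the cost of the extension, so one of them is at most $\frac34g+\frac54|X|$.
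Let $S$ be the corresponding pattern.
The hubs in $S$ have load 0.
Each other hub has fewer than $|X|$ hub neighbors, and so has load at most $\frac34g+\frac94|X|$.
\qed

\section{Recoloring plane graphs}\label{sec:plane}

The coloring of Theorem~\ref{thm:hubs} may give huge loads to the vertices outside $X$.
The next lemma repairs this inside a disc, without increasing the load of any hub.

\begin{lem}\label{lem:plane}
Let $G$ be a connected plane graph, let $c\ge1$, and let $B$ be a set of at most $c$ vertices on the outer face of $G$.
Let $\varphi$ be an admissible coloring of $G$, and let $A\subseteq B$ be a set of vertices of color $4$.
Then $G$ has an admissible coloring $\psi$ such that
\begin{enumerate}[\rm(i)]
\item $\psi$ agrees with $\varphi$ on $B$;
\item every vertex of $N[A]$ that has color $4$ in $\psi$ has color $4$ in $\varphi$;
\item every vertex outside $A$ has load at most $28c$ in $\psi$.
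\end{enumerate}
\end{lem}

\begin{proof}
A \emph{cluster} of a coloring is the vertex set of a component of the subgraph induced by the vertices of color 4 outside $A$.
A cluster is \emph{thin} if it induces a subgraph of maximum degree at most $27c$.
It is \emph{full} if every vertex outside it with a neighbor in it belongs to $B\cup N[A]$.

Recoloring every vertex outside $B\cup N[A]$ with color 4 turns $\varphi$ into an admissible coloring that satisfies (i) and (ii) and whose clusters are all full.
Among the admissible colorings satisfying (i) and (ii) in which each cluster is thin or full, let $\psi$ have as few non-thin clusters as possible.
If all its clusters are thin, then (iii) holds.
So suppose that some cluster $C$ is not thin, and hence is full.
We will shrink $C$ to a thin cluster $T$.

\smallskip
\emph{Runs.}
Let $e_1,\ldots,e_r$ be the edges with exactly one end in $C$, and let $m_i$ be the end of $e_i$ outside $C$.
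Each $m_i$ belongs to $A$ or has a color in $\{1,2,3\}$.
For each vertex $m\in\{m_1,\ldots,m_r\}\setminus B$, fix a neighbor $\beta(m)\in A$.
The \emph{spoke} $P_i$ is the path formed by $e_i$, followed by the edge $m_i\beta(m_i)$ if $m_i\notin B$.
Every spoke ends in $B\setminus C$, so it runs through the outer face of $G[C]$.
Since $G$ is connected, the inner faces of $G[C]$ contain no vertex.
Hence there is a closed disc $\Delta$ containing $G[C]$ and no other vertex, whose boundary crosses each $e_i$ once and meets no other edge.
We number the edges $e_i$ in their cyclic order around $\Delta$.

Keep only $\Delta$, the spokes and the vertices of $B\setminus C$.
Shrink $\Delta$ to a vertex $t$, and contract the edges $m\beta(m)$.
This gives a plane multigraph $Q$ with at most $c+1$ vertices, whose edges $e_1,\ldots,e_r$ join $t$ to $B\setminus C$.
Call an angle at $t$ \emph{tame} if it belongs to a bounded face of $Q$ that is a $2$-disc.
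Euler's formula on the sphere gives
\[
\sum_f\bigl(d(f)-2\chi(f)\bigr)=2|V(Q)|-4\le 2c-2 .
\]
If $r\ge1$, each face $f$ has $d(f)/2$ angles at $t$.
The term of a $2$-disc in this sum is 0, and the term of any other face is at least $d(f)/2$.
Taking the unbounded face into account, at least one and at most $2c-1$ angles are not tame.
Cutting the cyclic order at these angles splits $e_1,\ldots,e_r$ into fewer than $2c$ intervals, which we call \emph{runs}.
(If $r=0$, there are no runs.)
We may assume that $e_1$ starts a run.

All spokes of a run end at the same vertex $a\in B$, and no vertex of $B\setminus C$ lies strictly between them.
Moreover, for indices $h<s<h'$ in a run,
\begin{equation}\label{eq:block}
m_h=m_{h'}\ne a\quad\text{implies}\quad m_s=m_h .
\end{equation}
Indeed, otherwise $m_s$, and hence $a$, would lie strictly inside a cycle formed by $e_h$, $e_{h'}$ and a path in $C$.
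This is impossible, as $a$ is on the outer face of $G$.

\smallskip
\emph{The set $T$.}
In each run $e_i,\ldots,e_j$, with spokes ending at $a$, we \emph{select} $e_i$, $e_j$, and at most two more edges, according to the type of the run.
\begin{enumerate}[Type 1:]
\item some $m_h$ in the run equals $a$. We select one such edge $e_h$.
\item the run is not of type 1, and all its edges end at $m_i$ or $m_j$. We select nothing more.
\item all other runs. We select the first edge $e_k$ and the last edge $e_l$ of the run that end at neither $m_i$ nor $m_j$. By~\eqref{eq:block}, the edges of the run before $e_k$ end at $m_i$, and those after $e_l$ end at $m_j$.
\end{enumerate}
The \emph{terminals} are the vertices of $B\cap C$ and the ends in $C$ of the selected edges.
There are at most $9c$ of them.
Fix a vertex of $C$, join it to each terminal by a geodesic of $G[C]$, and let $T$ consist of this vertex and the vertices of these geodesics.
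Then $G[T]$ is connected and has maximum degree at most $27c$.

\smallskip
\emph{Recoloring.}
Contract $T$ to a vertex $\tau$ of color 4, keeping parallel edges.
If $e_h$ and $e_{h'}$ are selected edges of one run and $h<h'$, then $P_h\cup P_{h'}$ now contains a unique cycle, of length at most 4.
Let $D(h,h')$ be the open disc bounded by this cycle, and set $D(h,h)=\emptyset$.
This disc contains no vertex of $B$, and among $e_1,\ldots,e_r$ it contains exactly the edges $e_s$ with $h<s<h'$.
The discs $D(i,j)$ given by the first and last edges of the different runs are disjoint.

A component of $G[C\setminus T]$ that lies in none of these discs has all its outside neighbors in $T$, and we recolor it cleanly by Lemma~\ref{lem:three}.
We now recolor cleanly the vertices inside each disc $D(i,j)$, keeping the colors on its boundary.
We use the following observation.
\begin{quote}
$(*)$ If $m_s\in\{m_h,m_{h'}\}$ for all $h<s<h'$, then the inside of $D(h,h')$ can be colored cleanly, whatever the colors on its boundary.
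\end{quote}
To see this, note that the vertices of $C$ in the disc have neighbors only among themselves and $\tau,m_h,m_{h'}$.
The other vertices in the disc have neighbors only among themselves and $a,m_h,m_{h'}$.
So Lemma~\ref{lem:three} applies to these two parts separately.

For a run of type 1, each of $D(i,h)$ and $D(h,j)$ has at most three vertices on its boundary, and we apply Lemma~\ref{lem:three} to both.
For a run of type 2, we apply $(*)$ to $D(i,j)$.

For a run of type 3, the vertex $a$ belongs to $A$ and has color 4, while $m_i$ and $m_j$ have colors in $\{1,2,3\}$.
Apply Lemma~\ref{lem:three} to the multigraph formed by $P_k$, $P_l$ and everything drawn in $D(k,l)$, with only $\tau$ and $a$ precolored.
The vertices $m_k$ and $m_l$ receive colors in $\{1,2,3\}$.
Whether or not these two colors are equal, we can permute the colors $1,2,3$ in this multigraph so that $m_k$ differs in color from $m_i$, and $m_l$ from $m_j$.
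We then apply $(*)$ to $D(i,k)$ and $D(l,j)$.
Any remaining edge at $m_k$ or $m_l$ is a chord of one of these two discs.
It joins $m_k$ to one of $\tau,a,m_i$, or $m_l$ to one of $\tau,a,m_j$, so its ends have different colors.

Undo the contraction.
All recolored vertices lie outside $B$ and are colored cleanly, so the new coloring is admissible and satisfies (i) and (ii).
The set $T$ is now a thin cluster, and each recolored vertex of color 4 is a cluster by itself.
The vertices on the boundary of a disc $D(i,j)$ belong to $T\cup A$ or do not have color 4.
Hence every cluster of $\psi$ other than $C$ either lay inside such a disc and has disappeared, or is still a cluster, and is still thin or full.
This contradicts the choice of $\psi$.
\end{proof}

\section{The optimal constant}\label{sec:main}

We first cut the surface into discs with simple boundaries.

\begin{lem}\label{lem:skeleton}
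Let $G$ be a simple triangulation of a surface of Euler genus $g\ge2$.
Then $G$ has a cellularly embedded subgraph $Z$ of minimum degree at least $2$ such that $\sum_{v\in V(Z)}(d_Z(v)-2)=6g-8$, and the vertex sequence of the boundary walk of each face of $Z$ can be split into at most six geodesics of $G$.
\end{lem}

\begin{proof}
Let $T$ be a breadth-first search tree of $G$.
The multigraph $T^*$ is connected, has maximum degree at most 3, and satisfies $|E(T^*)|-|V(T^*)|=g-1$.
Repeatedly deleting its vertices of degree 1 leaves a subdivision of a cubic multigraph with $2g-2$ vertices and $3g-3$ edges.
Let $J$ contain one edge from each of the $3g-3$ subdivided edges.
Each component of $T^*-J$ is then a tree incident with exactly three ends of edges of $J$.
So each face of $T+J$ is a disc whose boundary walk traverses edges of $J$ exactly three times.

Let $Z$ be obtained from $T+J$ by repeatedly deleting vertices of degree 1.
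Then $|E(Z)|-|V(Z)|=3g-4$, which gives the stated sum.
A boundary walk of $Z$ never backtracks, so between two consecutive traversals of edges of $J$ it follows a path in $T$.
Every path in $T$ splits into at most two geodesics.
\end{proof}

\begin{thm}\label{thm:main}
There is a constant $c_0$ such that every graph embeddable on a surface of Euler genus $g$ is $(0,0,0,\lfloor\frac34g\rfloor+c_0)$-colorable.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:2g} we may assume that $g\ge2$.
We may also assume that the graph $G$ is a simple triangulation of the surface.
Let $Z$ be given by Lemma~\ref{lem:skeleton}, and list its vertices as $v_1,v_2,\ldots$ by nonincreasing degree in $Z$.
Set $n_j=d_Z(v_j)-2$, and $n_j=0$ for $j>|V(Z)|$.

Let $K=1026$, and fix an integer $k_0$ such that $\sum_{j=1}^{k_0}1/j\ge 8K$.
There is an index $k\le k_0$ with
\begin{equation}\label{eq:k}
k\,n_k\le\frac{3g}{4K},
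\end{equation}
since otherwise $\sum_j n_j>\frac{3g}{4K}\cdot 8K=6g$.
Let $X$ be the set of vertices $v_j$ with $j<k$, and let $\varphi$ be the coloring given by Theorem~\ref{thm:hubs} for $G$ and $X$.

Cut the surface along $Z$.
Each face $f$ of $Z$ gives a connected plane graph $G_f$ whose outer cycle corresponds to the boundary walk of $f$.
Every edge of $G$ appears in some $G_f$.
Altogether, a vertex $v$ of $Z$ has $d_Z(v)$ copies in these graphs, and any other vertex has one.
So each vertex outside $X$ has at most $n_k+2$ copies.

The outer cycle of $G_f$ comes from at most six geodesics, so it contains at most $18|X|$ copies of vertices of $N[X]$.
All its other vertices have color 4.
Contract each maximal subpath of these other vertices to a single vertex of color 4 (or the whole cycle, if it avoids $N[X]$), and delete loops and parallel edges.
The outer cycle is thereby reduced to a set $B$ of at most $c=36k$ vertices.
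Apply Lemma~\ref{lem:plane}, with $A$ the set of copies of the vertices of $X$ that have color 4, and undo the contractions.
The colorings obtained for the different faces agree with $\varphi$ on $Z$, so they combine into an admissible coloring $\psi$ of $G$.

Since $X\subseteq V(Z)$, conditions (i) and (ii) of Lemma~\ref{lem:plane} show that no vertex of $X$ has a larger load in $\psi$ than in $\varphi$.
Its load is thus at most $\frac34g+\frac94k_0$.

Now let $v\notin X$.
A copy of $v$ in $G_f$ has at most $18$ neighbors on the outer cycle.
By (iii), it has at most $28c=1008k$ other neighbors of its own color.
Summing over the copies and using~\eqref{eq:k}, the load of $v$ is at most
\[
Kk\,(n_k+2)\le\tfrac34g+2Kk_0 .
\]
The theorem follows with $c_0=2Kk_0$.
\end{proof}

\subsection{Tightness example}

The following construction shows that only the additive constant in Theorem~\ref{thm:main} can be improved.
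Like the example in~\cite{CE}, it attaches small cliques to a copy of $K_4$.
Here they are attached along edges, and in unequal numbers.

\begin{thm}\label{thm:lower}
For every integer $t\ge1$, there is a graph of Euler genus at most $8t$ that is not $(0,0,0,6t-1)$-colorable.
\end{thm}

\begin{proof}
To \emph{attach a gadget} to an edge $xy$ means to add four new vertices that form a $K_6$ together with $x$ and $y$.
Since $K_6$ embeds in the projective plane, this increases the Euler genus by at most one: remove from each of the two surfaces a thin disc alongside the edge $xy$, and glue along the boundaries.

Start with a copy of $K_4$ on vertices $x_1,x_2,x_3,x_4$.
Attach $3t$ gadgets to $x_1x_2$, $2t$ gadgets to $x_1x_3$, $t$ gadgets to $x_1x_4$, and $2t$ gadgets to $x_3x_4$.
The resulting graph has Euler genus at most $8t$.

In any admissible coloring, each copy of $K_6$ has at least three vertices of color 4.
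So if $x$ has color 4, a gadget on $xy$ adds at least 1 to the load of $x$, and at least 2 if $y$ does not have color 4.
Some $x_i$ has color 4; take $i$ minimum.
For $i=1,2,3,4$ respectively, the load of $x_i$ is at least
\[
3t+2t+t,\qquad 2\cdot3t,\qquad 2\cdot2t+2t,\qquad 2\cdot t+2\cdot2t .
\]
Each of these equals $6t$.
\end{proof}

\section{Open problems}

We have not determined the exact value of $\delta(g)$, and the constant $c_0$ given by our proof is certainly far from the truth.
The graph $K_6$ and Theorem~\ref{thm:2g} give $\delta(1)=2$, while $K_7$ and Theorem~\ref{thm:2g} give $\delta(2)\in\{3,4\}$.
Whether toroidal graphs are $(0,0,0,3)$-colorable is asked in~\cite{KMSS}.
Is it true that $\delta(g)\le\frac34g+2$ for every $g$?

For $(2,2,d)$-colorings the optimal constant remains open.
By a construction in~\cite{CE} and Theorem~\ref{thm:2g}, the least $d$ that works for all graphs of Euler genus at most $g$ lies between $g/28-O(1)$ and $2g$.
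Our argument for the constant $\frac34$ does not carry over directly, because Lemma~\ref{lem:three} fails for three colors: a vertex adjacent to three precolored vertices of distinct colors cannot be colored cleanly.

\begin{thebibliography}{99}

\bibitem{AH}
K.~Appel and W.~Haken,
\emph{Every planar map is four colorable. I. Discharging},
Illinois J. Math. \textbf{21} (1977), 429--490.

\bibitem{AHK}
K.~Appel, W.~Haken, and J.~Koch,
\emph{Every planar map is four colorable. II. Reducibility},
Illinois J. Math. \textbf{21} (1977), 491--567.

\bibitem{Arc}
D.~Archdeacon,
\emph{A note on defective colorings of graphs in surfaces},
J. Graph Theory \textbf{11} (1987), 517--519.

\bibitem{CE}
I.~Choi and L.~Esperet,
\emph{Improper coloring of graphs on surfaces},
J. Graph Theory \textbf{91} (2019), 16--34.

\bibitem{CCW}
L.~J. Cowen, R.~H. Cowen, and D.~R. Woodall,
\emph{Defective colorings of graphs in surfaces: partitions into subgraphs of bounded valency},
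J. Graph Theory \textbf{10} (1986), 187--195.

\bibitem{CGJ}
L.~Cowen, W.~Goddard, and C.~E. Jesurum,
\emph{Defective coloring revisited},
J. Graph Theory \textbf{24} (1997), 205--219.

\bibitem{DJMMUW}
V.~Dujmovi\'c, G.~Joret, P.~Micek, P.~Morin, T.~Ueckerdt, and D.~R. Wood,
\emph{Planar graphs have bounded queue-number},
J. ACM \textbf{67} (2020), Article 22.

\bibitem{Epp}
D.~Eppstein,
\emph{Dynamic generators of topologically embedded graphs},
Proc. 14th ACM-SIAM Symposium on Discrete Algorithms (2003), 599--608.

\bibitem{EW}
J.~Erickson and K.~Whittlesey,
\emph{Greedy optimal homotopy and homology generators},
Proc. 16th ACM-SIAM Symposium on Discrete Algorithms (2005), 1038--1046.

\bibitem{KT}
K.~Kawarabayashi and C.~Thomassen,
\emph{From the plane to higher surfaces},
J. Combin. Theory Ser. B \textbf{102} (2012), 852--868.

\bibitem{KMSS}
A.~Kola\v ckovsk\'a, M.~Macekov\'a, R.~Sot\'ak, and D.~\v Svecov\'a,
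\emph{Improper coloring of toroidal graphs},
arXiv:2509.15870 (2025).

\bibitem{MT}
B.~Mohar and C.~Thomassen,
\emph{Graphs on Surfaces},
Johns Hopkins University Press, Baltimore, 2001.

\bibitem{Woo}
D.~R. Woodall,
\emph{Defective choosability of graphs in surfaces},
Discuss. Math. Graph Theory \textbf{31} (2011), 441--459.

\end{thebibliography}

\end{document}
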